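\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LN}{L_{d,n}}
\newcommand{\LL}{L_{2,4}}
\newcommand{\cI}{\mathcal I}
\newcommand{\A}{\mathbf A}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\x}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\bl}{\mathbf l}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title{Vertex Stars and the Linear Symmetries of the\\ Unsquared Measurement Variety}
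\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unsquared measurement variety $\LN$ records the pairwise distances, up to sign, of $n$ points in dimension $d$. Gkioulekas, Gortler, Theran and Zickler proved that, except for $\LL$, its linear automorphisms are generated by vertex relabelings, sign changes and scalings. We give a short elementary proof that treats all $d$ and $n$ together. It rests on one observation: the lowest-degree equations of $\LN$ are at most quadratic along a direction exactly when that direction is a signed vertex star. The same argument determines the automorphism group of $\LL$, which they had found by computer.
\end{abstract}

\section{Introduction}

A configuration of $n\ge d+2$ points in dimension $d$ has $N:=\binom n2$ pairwise distances, one for each edge of the complete graph $K_n$. Over the complex numbers, the vectors of squared distances make up the \defn{squared measurement variety} $M_{d,n}\subset\CC^N$. Boutin and Kemper~\cite{BK} showed that a coordinate permutation preserving $M_{d,n}$ must come from a permutation of the vertices. This is why a generic configuration can be recovered from an unlabeled list of its distances.

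When the data are lengths of paths, the distances are added without being squared. This led Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ0,GGTZ,GGTZ2} to study the \defn{unsquared measurement variety} $\LN$, which consists of the vectors whose coordinatewise square is in $M_{d,n}$. Their reconstruction results depend on knowing its \defn{linear automorphisms}, the invertible linear maps $\A$ of $\CC^N$ with $\A(\LN)=\LN$.

Some automorphisms are evident. A \defn{vertex relabeling} permutes the coordinates according to a permutation of the vertices, and a \defn{sign flip} negates some of the coordinates. A product of the two is a \defn{signed vertex relabeling}, and its non-zero scalar multiples are the \defn{expected} automorphisms. For four points in the plane there are others, such as the Regge symmetry~\cite{Regge,PR,Roberts}. It fixes $l_{13}$ and $l_{24}$, and acts on the remaining four lengths by
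\begin{equation}\label{eq:regge}\tag{$\star$}
l_e\longmapsto \sigma-l_e,\qquad \sigma:=(l_{12}+l_{23}+l_{34}+l_{14})/2 .
\end{equation}

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{GGTZ}.

\begin{theorem}[{\cite[Theorem 1.1]{GGTZ}}]\label{thm:main}
Let $d\ge1$ and $n\ge d+2$, with $(d,n)\ne(2,4)$. Every linear automorphism of $\LN$ is a scalar multiple of a signed vertex relabeling.
\end{theorem}

With little extra work we also obtain their description of the exceptional case.

\begin{definition}
Write $\Aut(\LL)$ for the group of linear automorphisms of $\LL$ and $\PP\Aut(\LL)$ for its quotient by the complex scalars. Write $\PP_+\Aut_\RR(\LL)$ for the group of real automorphisms modulo positive scalars.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{GGTZ}}]\label{thm:main2}
The group $\PP\Aut(\LL)$ has order $11520$, and each of its elements is represented by a rational matrix. The group $\PP_+\Aut_\RR(\LL)$ is isomorphic to the Weyl group of type $D_6$, of order $23040$. It is generated by the signed vertex relabelings and~\eqref{eq:regge}, and its non-negative elements are the $24$ vertex relabelings.
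\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{GGTZ}, which is the only earlier one we know, has three cases. For $n\ge d+3$ it uses infinitesimal rigidity to classify the linear maps $\LN\to\CC^{\binom{d+2}2}$ with an image of deficient dimension, and then applies the result of Boutin and Kemper. For $n=d+2\ge5$ it reduces to the first case through the singular locus, which requires an irreducibility theorem proved with covering spaces. The variety $L_{1,3}$ is treated separately. Theorem~\ref{thm:main2} is proved there by computer algebra.

Our proof needs none of these ingredients. Call a vector a \emph{star} if it has entries $\pm1$ on the edges at one vertex and is zero elsewhere. The equations of $\LN$ of degree $2d+2$ single out the stars, so every automorphism permutes the lines they span (Section~\ref{sec:stars}). A coordinate vector can be written as a combination of two stars in many ways, and counting these ways shows that the coordinate axes are permuted too (Section~\ref{sec:aut}). Theorem~\ref{thm:main} follows, using only linear algebra and the chain rule.

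\begin{remark}
Several of the ideas have antecedents. Recognizing special matrices by the degree of a determinant along them is a classical device in linear preserver problems (see, e.g., \cite{MM}). The first paragraph of the proof of Lemma~\ref{lem:eqs} is the standard argument for the lowest-degree equations of a secant variety~\cite{LM,SS}. Averaging over sign flips is used, for another purpose, in~\cite{GGTZ}, and for $n=4$ the stars and the roots of Section~\ref{sec:24} appear there in the output of a computation. The $D_6$ symmetry of a tetrahedron is well known: \cite{GGTZ} credits D.~Thurston and Doyle--Leibon~\cite{DL}, and more recent treatments include \cite{KKPR,Patterson,VW}. We do not reprove the irreducibility and projection theorems of~\cite{GGTZ}, which are of interest in their own right.
\end{remark}

\section{Measurement Varieties}\label{sec:var}

We first fix notation. Throughout, $d\ge1$ and $n\ge d+2$.

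\begin{definition}
The coordinates of $\CC^N$ are indexed by the edges $ij=ji$ of $K_n$, and $\e_{ij}$ is the corresponding basis vector. The \defn{support} of a vector is the set of edges on which it is non-zero. We write $\bl^2$ for the coordinatewise square of $\bl$.

For $\bu\in\CC^n$, define $r(\bu)\in\CC^N$ by $r(\bu)_{ij}:=(u_i-u_j)^2$. A configuration $\p$ of $n$ points in $\CC^d$, with coordinate vectors $\p^1,\dots,\p^d\in\CC^n$, has squared lengths
\[
m(\p):=r(\p^1)+\dots+r(\p^d).
\]
The set of all such vectors is $M_{d,n}$, and $\LN:=\{\bl:\bl^2\in M_{d,n}\}$.
\end{definition}

\begin{definition}
Let $\cI$ be the space of forms of degree $2d+2$ that vanish on $\LN$. For a polynomial $g$ in the variables $m_{ij}$, put $\widehat g(\bl):=g(\bl^2)$.
\end{definition}

We need one property shared by all members of $\cI$, and a supply of explicit members.

\begin{lemma}\label{lem:eqs}
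Every $F\in\cI$ equals $\widehat g$ for a polynomial $g$ that satisfies
\begin{equation}\label{eq:affine}
g(\bc+r(\bu))=g(\bc)+\nabla g(\bc)\cdot r(\bu)\qquad(\bc\in\CC^N,\ \bu\in\CC^n).
\end{equation}
\end{lemma}

\begin{proof}
Consider first any form $g$ that vanishes on $M_{d,n}$. The image of $r$ spans $\CC^N$, because $2\e_{ij}=r(1_i)+r(1_j)-r(1_i+1_j)$, where $1_i$ is the indicator vector of vertex $i$. Extend a given $r_1=r(\bu)$ to a spanning list $r_1,\dots,r_K$ from this image. The polynomial $g(t_1r_1+\dots+t_Kr_K)$ vanishes whenever at most $d$ of the $t_a$ are non-zero, so each of its monomials involves at least $d+1$ different variables. If $g$ has degree at most $d$, it is therefore zero. If $g$ has degree $d+1$, the monomials are square-free, so the polynomial is affine in $t_1$. This gives~\eqref{eq:affine}.

Now sort the monomials of $F$ by the parities of their exponents:
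\[
F(\bl)=\sum_E\Big(\prod_{e\in E}l_e\Big)\,g_E(\bl^2),
\]
where $E$ runs over all edge sets. Each summand is a signed average of the compositions of $F$ with the sign flips, so it vanishes on $\LN$. Hence $g_E(m(\p))=0$ whenever $m(\p)$ has no zero coordinate, and by continuity for all $\p$. For $E\ne\emptyset$, the form $g_E$ has degree at most $d$ and so is zero. Thus $F=\widehat{g_\emptyset}$, and $g_\emptyset$ satisfies~\eqref{eq:affine}.
\end{proof}

\begin{definition}
For oriented edges $ij$ and $hk$, put $G_{ij,hk}:=m_{ik}+m_{jh}-m_{ih}-m_{jk}$, with $m_{ii}:=0$. The \defn{Gram determinant} of an edge set $E$ is $\Gamma_E:=\det(G_{e,f})_{e,f\in E}$. It does not depend on how the edges are ordered or oriented.
\end{definition}

\begin{lemma}\label{lem:gram}
If $|E|=d+1$, then $\widehat{\Gamma_E}\in\cI$. If $E$ is any forest and $f\in E$, then $\Gamma_{E\setminus f}$ is a directional derivative of $\Gamma_E$.
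\end{lemma}

\begin{proof}
At the point $r(\bu)$, the linear form $G_{ij,hk}$ takes the value $2(u_i-u_j)(u_h-u_k)$. So at $m(\p)$ the matrix $(G_{e,f})$ is a sum of $d$ matrices of rank at most one, which proves the first claim. For the second, let $\bu$ be the indicator vector of the component of $E\setminus f$ that contains a chosen endpoint of $f$. Adding $\frac t2r(\bu)$ to $(m_{ij})$ adds $t$ to $G_{f,f}$ and changes no other entry of the matrix. It therefore adds $t\,\Gamma_{E\setminus f}$ to $\Gamma_E$.
\end{proof}

\section{Stars in $\LN$}\label{sec:stars}

In this section we describe the stars in a way that does not refer to coordinates.

\begin{definition}
A \defn{star} with \defn{center} $i$ is a vector in $\CC^N$ whose entries are $\pm1$ on the $n-1$ edges at $i$ and $0$ on all other edges. The line it spans is a \defn{star line}. There are $2^{n-2}$ star lines for each center.
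\end{definition}

\begin{definition}
The \defn{degree of a polynomial $F$ along $\bv\in\CC^N$}, written $\deg_\bv F$, is the degree in $t$ of $F(\x+t\bv)\in\CC[\x][t]$. We set $\deg_\bv0=-\infty$.
\end{definition}

\begin{theorem}\label{thm:stars}
A non-zero vector $\bv$ lies on a star line if and only if $\deg_\bv F\le2$ for all $F\in\cI$. Consequently, every linear automorphism of $\LN$ permutes the star lines.
\end{theorem}

The proof uses the fact that differentiating in a squared length cannot raise the degree along $\bv$, and lowers it on the support of $\bv$.

\begin{lemma}\label{lem:chain}
For every polynomial $g$ and edge $e$ we have $\deg_\bv\widehat{\partial_eg}\le\deg_\bv\widehat g$. If $v_e\ne0$, then $\deg_\bv\widehat{\partial_eg}\le\deg_\bv\widehat g-1$.
\end{lemma}

\begin{proof}
The chain rule gives $\partial_e\widehat g=2\,l_e\,\widehat{\partial_eg}$. The degree along $\bv$ is additive on products and is not raised by $\partial_e$. Finally, $\deg_\bv l_e$ is $1$ if $v_e\ne0$ and $0$ otherwise.
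\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Let $\bv$ be a star with center $i$, and write $F\in\cI$ as $\widehat g$ using Lemma~\ref{lem:eqs}. Given $\x$, put $u_i:=t$ and $u_j:=-v_{ij}x_{ij}$ for $j\ne i$. The vectors $(\x+t\bv)^2$ and $r(\bu)$ agree on the edges at $i$, and on the other edges neither involves $t$. So their difference $\bc$ is independent of $t$. By~\eqref{eq:affine},
\[
F(\x+t\bv)=g(\bc)+\nabla g(\bc)\cdot r(\bu),
\]
which is at most quadratic in $t$.

Conversely, suppose that $\deg_\bv F\le2$ for all $F\in\cI$. Let $e=ij$ be in the support of $\bv$, and let $f$ be any other edge. Since $d+1\le n-1$, we can extend $\{e,f\}$ to a forest with $d+1$ edges. Deleting the added edges one at a time, Lemmas~\ref{lem:gram} and~\ref{lem:chain} give $\deg_\bv\widehat{\Gamma_{\{e,f\}}}\le2$. By Lemma~\ref{lem:chain} again, the linear form $\lambda:=\partial_e\Gamma_{\{e,f\}}$ has $\deg_\bv\widehat\lambda\le1$. The coefficient of $t^2$ in $\widehat\lambda(\x+t\bv)$ is $\lambda(\bv^2)$, so $\lambda(\bv^2)=0$.

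We have $\Gamma_{\{e,f\}}=4m_em_f-G_{e,f}^2$. If $f$ is disjoint from $e$, then $\lambda=4m_f$. If $f=ik$, then $G_{e,f}=m_{ij}+m_{ik}-m_{jk}$ and $\lambda=2(m_{ik}+m_{jk}-m_{ij})$. So the support of $\bv$ contains no two disjoint edges, and
\begin{equation}\label{eq:pyth}
v_{ij}^2=v_{ik}^2+v_{jk}^2\qquad\text{whenever $v_{ij}\ne0$ and $k\ne i,j$.}
\end{equation}
If both $ij$ and $ik$ are in the support, adding the two instances of~\eqref{eq:pyth} gives $v_{jk}=0$. So the support contains no triangle either, and all of its edges pass through one vertex $i$. Now~\eqref{eq:pyth} says that the entries of $\bv$ on all the edges at $i$ agree up to sign. Thus $\bv$ is a multiple of a star.

For the last statement, an automorphism $\A$ satisfies $F\circ\A\in\cI$ and $\deg_{\A\bv}F=\deg_\bv(F\circ\A)$ for all $F\in\cI$. So it maps the finite set of star lines injectively into itself.
\end{proof}

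\section{Automorphisms of $\LN$}\label{sec:aut}

It remains to pass from the star lines to the coordinate axes. This is the step at which the exception $\LL$ appears.

\begin{definition}
A \defn{signed $4$-cycle} is a vector with entries $\pm1$ on the edges of a $4$-cycle and $0$ elsewhere.
\end{definition}

\begin{proposition}\label{prop:axes}
Let $\A$ be a linear automorphism of $\LN$ and let $\bv=\A\e_{ij}$. Either $\bv$ lies on a coordinate axis, or $(d,n)=(2,4)$ and $\bv$ is a multiple of a signed $4$-cycle.
\end{proposition}

\begin{proof}
A \emph{splitting} of a vector is an expression for it as $a\bs+b\bs'$, with stars $\bs,\bs'$ and non-zero scalars $a,b$. Every edge in the support of the vector then contains the center of $\bs$ or of $\bs'$.

Any star $\bs$ with center $i$ or $j$ occurs in a splitting $\e_{ij}=\pm\frac12(\bs-\bs')$, where $\bs'$ is $\bs$ with its $ij$ entry negated. By Theorem~\ref{thm:stars}, at least $2^{n-1}$ star lines therefore occur in splittings of $\bv$.

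Suppose first that in each splitting of $\bv$ the two stars share their center. A single center has only $2^{n-2}$ star lines, so two different centers occur. Every edge in the support of $\bv$ contains both, and hence $\bv$ lies on a coordinate axis.

Otherwise $\bv=a\bs+b\bs'$, where the centers $h$ and $k$ are different. Then $\bv^2=r(\bu)$ for the vector with $u_h=as_{hk}$, $u_k=-bs'_{hk}$ and all other entries zero. So $\bv\in L_{1,n}$. But $\e_{ij}\notin L_{1,n}$, since a third point on the line cannot coincide with each of two distinct points. Hence $d\ge2$ and $n\ge4$.

In any splitting with centers $h$ and $k$, the two summands can be read off from $\bv$, except for the signs of their $hk$ entries. Such splittings thus involve at most $4<2^{n-1}$ star lines. So some splitting has a set of centers $C\ne\{h,k\}$, and $C$ omits, say, $h$. The support of $\bv$ contains the edges from $h$ to all $n-2$ vertices outside $\{h,k\}$, so $C$ contains all of these vertices. As $|C|\le2$, this forces $n=4$ and $d=2$, and $C$ is the complement of $\{h,k\}$. The edge $hk$ misses $C$, so $v_{hk}=0$. Hence $b=\pm a$, and $\bv/a$ is a signed $4$-cycle.
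\end{proof}

\begin{lemma}\label{lem:mono}
A linear automorphism $\A$ of $\LN$ that permutes the coordinate axes is expected.
\end{lemma}

\begin{proof}
Write $\A\e_f=a_f\e_{\rho(f)}$. By Theorem~\ref{thm:stars}, a star with center $i$ is sent to a multiple of a star, whose center we call $\pi(i)$. So $\rho$ takes the edges at $i$ onto the edges at $\pi(i)$, and the $a_f$ for the edges at $i$ agree up to sign. Different vertices have different sets of edges, so $\pi$ is a permutation, and $\rho(ij)=\pi(i)\pi(j)$. Since $K_n$ is connected, all of the $a_f$ agree up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:axes}, every linear automorphism permutes the coordinate axes. By Lemma~\ref{lem:mono}, it is expected.
\end{proof}

\subsection{Automorphisms of $\LL$}\label{sec:24}

The vectors allowed by Proposition~\ref{prop:axes} form a root system, and we will see that its Weyl group accounts for all of the automorphisms.

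\begin{definition}
Let $y_1,\dots,y_6$ be the coordinates with respect to the orthogonal basis
\[
\epsilon_1,\epsilon_2:=\e_{12}\pm\e_{34},\qquad
\epsilon_3,\epsilon_4:=\e_{13}\pm\e_{24},\qquad
\epsilon_5,\epsilon_6:=\e_{14}\pm\e_{23}.
\]
The \defn{roots} are the vectors $\pm\epsilon_a\pm\epsilon_b$ with $a\ne b$. These are exactly the $12$ vectors $\pm2\e_f$ and the $48$ signed $4$-cycles. Let $W$ be the group of maps that permute the $y_a$ and change an even number of their signs.
\end{definition}

This is the usual model of the root system $D_6$ and its Weyl group~\cite[Section 2.10]{Humphreys}. The group $W$ has order $2^5\cdot6!=23040$, acts transitively on the roots, and is generated by the reflections in them. In the coordinates $l_{ij}$, its matrices are rational and orthogonal.

\begin{lemma}\label{lem:W}
The group $W$ preserves $\LL$ and contains the signed vertex relabelings.
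\end{lemma}

\begin{proof}
Let $\Gamma:=\Gamma_{\{14,24,34\}}$. The matrix $(G_{i4,j4})_{i,j\le3}$ determines all six $m_{ij}$. If it is singular, then, being complex symmetric, it is twice the Gram matrix of three vectors in $\CC^2$. So $\LL$ is the zero set of $\widehat\Gamma$. Expanding the determinant gives the classical formula
\begin{equation}\label{eq:CM}
\tfrac12\Gamma=\sum_{\{e,f\}}m_em_f(\mu-2m_e-2m_f)-\sum_{i<j<k}m_{ij}m_{ik}m_{jk},
\end{equation}
where $\mu$ is the sum of the six $m_{ij}$ and $\{e,f\}$ runs over the three pairs of opposite edges.

Substitute $m_{12}=(y_1+y_2)^2$, $m_{34}=(y_1-y_2)^2$, and so on, and put $z_a:=y_a^2$. The first sum becomes $2(z_1-z_2)^2(z_3+z_4+z_5+z_6-z_1-z_2)$ plus two similar terms. The second becomes $4(z_1+z_2)(z_3+z_4)(z_5+z_6)-32\,y_1\cdots y_6$. Collecting terms,
\[
\tfrac14\widehat\Gamma=-\sum_az_a^3+\sum_{a\ne b}z_a^2z_b-2\sum_{a<b<c}z_az_bz_c+16\,y_1\cdots y_6 .
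\]
A signed permutation of the $y_a$ thus fixes $\widehat\Gamma$ exactly when it lies in $W$. A signed vertex relabeling takes opposite edges to opposite edges, so it is a signed permutation of the $y_a$. It fixes $\widehat\Gamma$ by~\eqref{eq:CM}, and so lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We first show that $\Aut(\LL)=\CC^\times W$. One inclusion is Lemma~\ref{lem:W}. For the other, let $\A$ be an automorphism. Every root is $w(2\e_{12})$ for some $w\in W$, so Proposition~\ref{prop:axes}, applied to the maps $\A w$, shows that $\A$ permutes the lines spanned by roots.

Choose a root $\alpha_f$ on each line $\CC\A\e_f$. The plane through two coordinate axes contains no third root line, so the same is true of the plane spanned by $\alpha_f$ and $\alpha_{f'}$. These two roots are then orthogonal, for otherwise their sum or difference would be a root. The index pairs $\{a,b\}$ of two orthogonal roots are equal or disjoint, and each pair carries only two root lines. So, up to sign, the six $\alpha_f$ are the vectors $\epsilon_a\pm\epsilon_b$, with $\{a,b\}$ running over a partition of $\{1,\dots,6\}$ into pairs. Some permutation $w\in W$ takes this partition to $\{1,2\},\{3,4\},\{5,6\}$, and then $w\A$ permutes the coordinate axes. By Lemmas~\ref{lem:mono} and~\ref{lem:W}, $\A\in\CC^\times W$.

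The scalars in $W$ are $\pm1$. Hence $\PP\Aut(\LL)\cong W/\{\pm1\}$ has order $11520$ and rational representatives, and $\PP_+\Aut_\RR(\LL)\cong W$.

The reflections in the roots $\pm2\e_f$ are sign flips. The remaining reflections are conjugate, by signed vertex relabelings, to the one in $\e_{12}+\e_{23}+\e_{34}+\e_{14}$. That reflection sends $l_e$ to $l_e-\sigma$ on the four edges of the cycle, so it is~\eqref{eq:regge} followed by a sign flip. This gives the stated generators.

Finally, a non-negative orthogonal matrix is a permutation matrix. By Lemma~\ref{lem:mono}, the non-negative elements of $W$ are therefore the $24$ vertex relabelings.
\end{proof}

\end{document}
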